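\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A Counting Lower Bound for Greedy Routing\\ in Peer-to-peer Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study greedy routing on a line whose nodes draw their sets of link
offsets independently from a common distribution, with $\ell$ links per
node on average. We show that a message starting at a uniformly random
point of $\{1,\ldots,n\}$ reaches $0$ within $T$ steps with probability
at most $e^{2\sqrt{\ell T}}/n$. The expected delivery time is therefore
$\Omega(\log^2 n/\ell)$, for one-sided and two-sided routing and for
every link distribution. This implies the lower bounds of Aspnes,
Diamadi and Shah~\cite{ADS}, in the tight form due to Dietzfelbinger
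and Woelfel~\cite{DW09}. The proof is a direct count: a route is
determined by its long hops, and the long hops form a decreasing
subsequence of the links that the message sees.
\end{abstract}

\section{Introduction}

Many peer-to-peer systems place their nodes on a line or a ring, give
each node a few random long-distance links, and forward every message
to the neighbor nearest its target. With $\ell\le\lg n$ links per node
drawn from Kleinberg's inverse power-law distribution~\cite{Kl}, the
expected delivery time is $O(\log^2 n/\ell)$~\cite{ADS}.

The main theorem of Aspnes, Diamadi and Shah~\cite[Theorem~10]{ADS}
says that other link distributions cannot do much better. It gives a
lower bound of $\Omega(\log^2 n/(\ell\log\log n))$ for one-sided
routing, in which a message may not pass its target. For two-sided
routing it gives $\Omega(\log^2 n/(\ell^2\log\log n))$, provided the
offsets are pairwise independent and have symmetric, unimodal
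probabilities.

We give a short proof that the expected time is at least
$\ln^2(n/2)/(8\ell)$ in both models, with none of these provisos and
with ties broken in any way. This contains their theorem and the
strengthening they conjectured~\cite[Conjecture~11]{ADS}. The order of
the bound is already known~\cite{DW09}; our contribution is the proof,
together with the explicit tail estimate it produces. The proof uses no
earlier result.

Section~\ref{sec:approach} explains the idea, and
Section~\ref{sec:related} compares it with earlier arguments.
Section~\ref{sec:routing} gives the proof and some extensions, and
Section~\ref{sec:conclusions} concludes.

\section{Our approach}
\label{sec:approach}

If routing is fast, then many starting points have short routes to the
target. So we count short routes, by running them backward from the
target. Consider one-sided routing, and call a hop \emph{long} if it
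covers more than half of the remaining distance. The argument has three
parts. (1) Any other hop can be undone, because a given set of offsets
allows at most one such hop into each node. (2) Each long hop is longer
than the whole distance it leaves, so the long hops have decreasing
lengths. (3) In $T$ steps a message sees about $\ell T$ links, and a
random sequence of that length has on average at most
$e^{2\sqrt{\ell T}}$ decreasing subsequences.

Serving $n$ starting points thus requires $2\sqrt{\ell T}$ to be at
least about $\ln n$. For two-sided routing, only a factor of $2$ in the
definition of a long hop changes.

\section{Current lower bounds}
\label{sec:related}

The proof in~\cite{ADS} replaces the position of the message by a
Markov chain on intervals. It bounds the drift of the logarithm of the
interval's size, treats large drops separately, and applies a lower
bound for probabilistic recurrences. Flammini et al.~\cite{FMNP}
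obtained $\Omega(\log^2 n)$ for a related measure under a monotonicity
assumption. Giakkoupis and Hadzilacos~\cite{GH} proved
$\Omega(\log^2 n/(\ell a^{\log^* n}))$ on rings, for a constant $a>1$.

Dietzfelbinger, Rowe, Wegener and Woelfel~\cite{DRWW} proved the tight
bound $\Omega(\log^2 n)$ for \emph{blind search}, which is essentially
one-sided routing with a single link. They also pass to a chain on
intervals, and they analyze it with a potential function built from the
link distribution. Bierwirth, Doerr and Lengler~\cite{BDL} recently
used the same potential to show that the bound holds with probability
at least $1/2$.

The closest earlier result is that of Dietzfelbinger and
Woelfel~\cite{DW09}, who proved $\Omega(\log^2 n/\ell)$ on the ring and
the line. They assign a cost to every step, and show that a step has
constant expected cost while a whole run has large cost. They later
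treated isotropic links on higher-dimensional grids by induction on a
``budget game''~\cite{DW13}. (Our descriptions of \cite{FMNP,GH,DW09}
follow the accounts in \cite{DW13,TF}.)

These arguments follow the message forward and limit its progress in
each step. Ours needs no auxiliary chain, potential, cost function or
division into distance scales. It does borrow three things. That a
greedy message sees fresh links at every step is observed
in~\cite{Kl,ADS}. Counting the nodes that can be served in $T$ steps is
the usual proof of the weaker bound $\Omega(\log n/\log\ell)$, as
in~\cite[Theorem~3]{ADS}. And Lemma~\ref{lem:lists} adapts the
classical first-moment count of monotone subsequences of a random
permutation; see Lifschitz and Pittel~\cite{LP}. We have not found the
encoding of routes in Lemmas~\ref{lem:short} and~\ref{lem:long} in
earlier work.

\section{Routing}
\label{sec:routing}

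We first count decreasing subsequences, then encode routes by them. The
lower bound is Theorem~\ref{thm:main}.

\subsection{Tools}

A \emph{decreasing list} in a sequence $D_1,\ldots,D_T$ of sets of
integers is a list $(t_1,d_1),\ldots,(t_k,d_k)$, possibly empty, such
that
\[
1\le t_1<\cdots<t_k\le T,\qquad |d_1|>\cdots>|d_k|,\qquad
d_i\in D_{t_i}\ \text{ for all } i.
\]

\begin{lemma}
\label{lem:lists}
Let $D_1,\ldots,D_T$ be independent copies of a random set $\Delta$ of
integers with $\E|\Delta|=\ell$. The expected number of decreasing
lists is at most
\begin{equation}
\label{eq:lists}
\sum_{k=0}^{T}\binom{T}{k}\frac{\ell^k}{k!}\;\le\;e^{2\sqrt{\ell T}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_d=\Pr[d\in\Delta]$, so that $\sum_d p_d=\ell$. Fix one of the
$\binom Tk$ choices of $t_1<\cdots<t_k$. The sets $D_{t_i}$ are
independent, so the expected number of lists with these times is
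\[
\sum_{|d_1|>\cdots>|d_k|}p_{d_1}\cdots p_{d_k}
\;\le\;\frac1{k!}\Bigl(\sum_d p_d\Bigr)^k=\frac{\ell^k}{k!}.
\]
The inequality holds because each term on the left occurs in $k!$
orders when the power is expanded. Finally, $\binom Tk\le T^k/k!$ and
\[
\sum_{k\ge0}\frac{(\ell T)^k}{(k!)^2}
\le\biggl(\sum_{k\ge0}\frac{(\ell T)^{k/2}}{k!}\biggr)^2
=e^{2\sqrt{\ell T}}.\qedhere
\]
\end{proof}

\subsection{Lower bound on greedy routing}

\subsubsection{Link sets, hops and routes}

Nodes are integers and the target is $0$. Let $D$ be a finite set of
integer \emph{offsets} containing $\pm1$. A node $x$ with offset set
$D$ has links to the elements of $x-D=\{x-d:d\in D\}$. For $x\neq0$, we
call $x\to y$ a \emph{hop for $D$} if greedy routing may choose it:
\begin{itemize}
\item in \emph{one-sided} routing, $x>0$ and $y$ is the least
non-negative element of $x-D$;
\item in \emph{two-sided} routing, $y$ is an element of $x-D$ of least
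absolute value. If there is a tie, both choices count as hops.
\end{itemize}
A delivered message stays where it is, so we let $0\to0$ be a hop for
every $D$, and the only hop from $0$. The hop $x\to y$ has offset $x-y$
and \emph{length} $|x-y|$. A \emph{route} for $D_1,\ldots,D_T$ is a
sequence $x_0,\ldots,x_T$ with $x_T=0$ in which each $x_{t-1}\to x_t$
is a hop for $D_t$.

Put $c=1$ for one-sided routing and $c=2$ for two-sided routing. Since
$\pm1\in D$, every hop $x\to y$ with $x\ne0$ has $|y|<|x|$. Hence every
hop satisfies
\begin{equation}
\label{eq:length}
|x-y|\le c|x|.
\end{equation}
Call the hop \emph{long} if $|x-y|>c|y|$, and \emph{short} otherwise.
The hop $0\to0$ is short, so the offset of a long hop always lies
in~$D$.

\subsubsection{Short hops}

\begin{lemma}
\label{lem:short}
For each $D$ and $y$, at most one short hop for $D$ ends at $y$.
\end{lemma}

\begin{proof}
A short hop into $0$ has length $0$, so it is $0\to0$. Otherwise we may
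assume $y>0$, reflecting the line and $D$ if necessary. A hop into $y$
from a negative node starts below $-y$, so it has length more than $2y$
and is long. A short hop into $y$ therefore has an offset $d\in D$ with
$0<d\le cy$.

Suppose there are two, with offsets $d<d'$. The first starts at $y+d$,
which also has a link to $z=y-(d'-d)$. Since $0<d'-d<cy$, we have
$0<z<y$ in the one-sided case and $-y<z<y$ in the two-sided case.
Either way greedy routing prefers $z$ to $y$, so $y+d\to y$ is not a
hop. This is a contradiction.
\end{proof}

\subsubsection{Long hops}

\begin{lemma}
\label{lem:long}
There are at most as many routes for $D_1,\ldots,D_T$ as there are
decreasing lists in $D_1,\ldots,D_T$.
\end{lemma}

\begin{proof}
Given a route, list the pairs $(t,x_{t-1}-x_t)$ for which the hop
$x_{t-1}\to x_t$ is long. If $x\to y$ is long and $x'\to y'$ comes
later in the route, then by~\eqref{eq:length},
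\[
|x'-y'|\le c|x'|\le c|y|<|x-y|.
\]
So the list is decreasing. It also determines the route, as we see by
working backward from $x_T=0$. If the list contains a pair $(t,d)$,
then $x_{t-1}=x_t+d$. If not, then $x_{t-1}\to x_t$ is the only short
hop for $D_t$ that ends at $x_t$, by Lemma~\ref{lem:short}.
\end{proof}

\subsubsection{Putting the pieces together}

\begin{theorem}
\label{thm:main}
Let $\Delta$ be any random set of integers that contains $\pm1$ and has
$\E|\Delta|=\ell<\infty$; its distribution may depend on $n$. Let $G$
be the random graph on the integers in which each node $x$ links to
$x-\Delta_x$, where the $\Delta_x$ are independent copies of $\Delta$.
Let $\tau$ be the time that one-sided or two-sided greedy routing takes
to reach $0$ from a uniform point of $\{1,\ldots,n\}$, chosen
independently of $G$. Then, however ties are broken, for all integers
$n\ge2$ and $T\ge0$,
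\[
\Pr[\tau\le T]\le\frac{e^{2\sqrt{\ell T}}}{n}
\qquad\text{and}\qquad
\E[\tau]\ge\frac{\ln^2(n/2)}{8\ell}.
\]
\end{theorem}

\begin{proof}
Let $N$ be the number of \emph{routes in $G$}, meaning sequences
$x_0,\ldots,x_T$ with $x_T=0$ in which each $x_{t-1}\to x_t$ is a hop
for $\Delta_{x_{t-1}}$. Every starting point served within $T$ steps is
the first term of such a sequence, so $\Pr[\tau\le T]\le\E[N]/n$.

Let $D_1,\ldots,D_T$ be independent copies of $\Delta$. Fix a sequence
$x_0,\ldots,x_T$ that ends at $0$. If it repeats a nonzero node, it is
neither a route in $G$ nor a route for $D_1,\ldots,D_T$. Otherwise its
nonzero nodes have independent offset sets, while hops from $0$ do not
depend on the offset set. So it is a route in $G$ with probability
\[
\prod_{t=1}^{T}\Pr[\,x_{t-1}\to x_t\text{ is a hop for }\Delta\,],
\]
which is also the probability that it is a route for $D_1,\ldots,D_T$.
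Summing over sequences shows that $\E[N]$ is the expected number of
routes for $D_1,\ldots,D_T$. By Lemmas~\ref{lem:long}
and~\ref{lem:lists}, this is at most $e^{2\sqrt{\ell T}}$, which proves
the first bound.

For $T=\lfloor\ln^2(n/2)/(4\ell)\rfloor$, the first bound gives
$\Pr[\tau\le T]\le1/2$. Thus $\E[\tau]\ge(T+1)/2$, which proves the
second.
\end{proof}

Since $\ell\ge1$, this implies both bounds of~\cite[Theorem~10]{ADS}.
It also shows that fast deliveries are rare: for $0<\epsilon<1$, the
probability that $\tau\le(1-\epsilon)^2\ln^2 n/(4\ell)$ is at most
$n^{-\epsilon}$.

\subsection{Extensions}

The proof is now complete. We note three further consequences of the
same count.

\paragraph{Many links.}
When $\ell$ is much larger than $\log n$, it pays to estimate the sum
in~\eqref{eq:lists} differently.

\begin{corollary}
\label{cor:many}
In Theorem~\ref{thm:main}, let $n\ge3$ and $L=\ln(n/2)$. Then
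\[
\E[\tau]\ge\frac{L}{4\ln(1+2\ell/L)}.
\]
In particular, $\E[\tau]=\Omega(\log n/\log\ell)$.
\end{corollary}

\begin{proof}
Put $\lambda=2\ell/L$. Then
$\ell^k/k!=\lambda^k(L/2)^k/k!\le\lambda^ke^{L/2}$, so the sum
in~\eqref{eq:lists} is at most $e^{L/2}(1+\lambda)^T$. For
$T=\lfloor L/(2\ln(1+\lambda))\rfloor$ this is at most $e^L=n/2$. As
before, $\Pr[\tau\le T]\le1/2$ and $\E[\tau]\ge(T+1)/2$.
\end{proof}

\paragraph{Rings.}
Suppose the nodes form a ring of size $n$, and the offsets lie in
$\{1,\ldots,n-1\}$, include $1$ and $n-1$, and act modulo $n$. Label
the nodes by $0,\ldots,n-1$ for one-sided routing and by the integers
in $(-n/2,n/2]$ for two-sided routing. Replace each offset $d$ by the
two integers $d$ and $d-n$. Every link of the ring is then a link of
the line, and each additional link ends at an integer that greedy
routing does not prefer to the label congruent to it. So every hop on
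the ring is a hop on the line. Our count covers starting points of
either sign, so a uniform start on the ring satisfies
$\Pr[\tau\le T]\le e^{2\sqrt{2\ell T}}/n$.

\paragraph{Blind search.}
In the process of~\cite{DRWW}, a token starts at a uniform point of
$\{1,\ldots,n\}$. In round $t$ it draws a positive integer $d_t$ from a
fixed distribution, and moves from $x$ to $x-d_t$ if $d_t\le x$. This
is a one-sided hop for $D_t=\{0,d_t\}$, except that the token may now
stand still. Lemma~\ref{lem:short} remains true, since
$0\le d<d'\le y$ gives $0\le z<y$. The proof of Lemma~\ref{lem:long} is
unchanged. Long hops have nonzero offsets, so we may apply
Lemma~\ref{lem:lists} to the sets $\{d_t\}$, with $\ell=1$. The token
therefore reaches $0$ within $T$ rounds with probability at most
$e^{2\sqrt T}/n$. This gives the lower bound of~\cite{DRWW} with high
probability.

\section{Conclusions and Future Work}
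\label{sec:conclusions}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
Model & Theorem 10 of \cite{ADS} & Theorem~\ref{thm:main}\\
\hline
One-sided, any distribution
 & $\Omega\bigl(\frac{\log^2 n}{\ell\log\log n}\bigr)$
 & $\frac{\ln^2(n/2)}{8\ell}$\\
Two-sided, restricted distribution
 & $\Omega\bigl(\frac{\log^2 n}{\ell^2\log\log n}\bigr)$
 & $\frac{\ln^2(n/2)}{8\ell}$\\
Two-sided, any distribution
 & --
 & $\frac{\ln^2(n/2)}{8\ell}$\\
\hline
\end{tabular}
\caption{Lower bounds on the expected delivery time. The order
$\log^2 n/\ell$ was first obtained in~\cite{DW09}.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} compares the bounds. On a line, the squared
logarithm comes from the square root in the exponent of the number of
decreasing subsequences. We do not know the best constant in
Theorem~\ref{thm:main}. It would also be interesting to find a counting
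proof in higher dimensions. There Lemma~\ref{lem:short} fails, since
unit hops from $(k+1,k)$ and $(k,k+1)$ can both end at $(k,k)$. An
encoding that pays for such merges might simplify the bound
of~\cite{DW13} and extend it to links that are not isotropic.

\begin{thebibliography}{10}

\bibitem{ADS}
J.~Aspnes, Z.~Diamadi, and G.~Shah.
Fault-tolerant routing in peer-to-peer systems.
In \emph{Proc.\ 21st PODC}, pages 223--232, 2002.
Theorem numbers refer to the extended version, arXiv:cs/0302022.

\bibitem{BDL}
M.~Bierwirth, C.~Doerr, and J.~Lengler.
Tight bounds for distance-unbiased sorting.
arXiv:2611.26135, 2026.

\bibitem{DRWW}
M.~Dietzfelbinger, J.~E. Rowe, I.~Wegener, and P.~Woelfel.
Tight bounds for blind search on the integers.
In \emph{Proc.\ STACS}, pages 241--252, 2008. arXiv:0802.2852.

\bibitem{DW09}
M.~Dietzfelbinger and P.~Woelfel.
Tight lower bounds for greedy routing in uniform small world rings.
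In \emph{Proc.\ 41st STOC}, pages 591--600, 2009.

\bibitem{DW13}
M.~Dietzfelbinger and P.~Woelfel.
Tight lower bounds for greedy routing in higher-dimensional small-world
grids. arXiv:1305.1295, 2013.

\bibitem{FMNP}
M.~Flammini, L.~Moscardelli, A.~Navarra, and S.~P\'erennes.
Asymptotically optimal solutions for small world graphs.
In \emph{Proc.\ 19th DISC}, 2005.

\bibitem{GH}
G.~Giakkoupis and V.~Hadzilacos.
On the complexity of greedy routing in ring-based peer-to-peer networks.
In \emph{Proc.\ 26th PODC}, pages 99--108, 2007.

\bibitem{Kl}
J.~Kleinberg.
The small-world phenomenon: an algorithmic perspective.
In \emph{Proc.\ 32nd STOC}, pages 163--170, 2000.

\bibitem{LP}
V.~Lifschitz and B.~Pittel.
The number of increasing subsequences of the random permutation.
\emph{J. Combin.\ Theory Ser.~A}, 31:1--20, 1981.

\bibitem{TF}
R.~S. Terashima and J.~D. Fix.
Optimal degree distributions for uniform small world rings.
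arXiv:1006.4900, 2010.

\end{thebibliography}

\end{document}
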